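\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[width=.9\textwidth]{caption}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\begin{document}

\title{Stabilizing Network Bargaining Games: Tight Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network bargaining game has a stable outcome exactly when the matching LP of its graph has an integral optimum. The edge-stabilizer problem asks for the fewest edges whose removal achieves this. It has an $O(\Delta)$-approximation, where $\Delta$ is the maximum degree, and its true approximability has been open since 2014.

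We prove that the ratio $O(\Delta)$ is optimal. For an absolute constant $\alpha>0$ and every large $\Delta$, approximation within $\alpha\Delta$ is NP-hard, already with unit weights and unit capacities. In the same setting, every graph on $n$ vertices can be stabilized by removing fewer than $n$ edges, and we prove that it is NP-hard to tell whether $n^{\varepsilon}$ edges suffice or $n^{1-\varepsilon}$ are needed. This holds for factor-critical graphs, which become stable when any one vertex is removed, and the same gap is W[1]-hard with respect to the solution size. With weights $1$ and $2$, no ratio $o(n)$ is possible unless $\FPT=\Wone$.

The unit-weight bounds extend to stabilization by reducing edge weights. The proofs use dense gadgets in which a shortage of half a unit of payoff creates many blocking edges.

\medskip
\noindent\textbf{Keywords:} Matching \textperiodcentered{} Network bargaining \textperiodcentered{} Hardness of approximation.
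\end{abstract}

\section{Introduction}

This paper determines how well the \emph{edge-stabilizer problem} for Network Bargaining Games (NBG) can be approximated.

In the model of Kleinberg and Tardos~\cite{KT}, the players are the $n$ vertices of a graph $G=(V,E)$, and an edge $uv$ is a possible deal worth $w_{uv}\geq 0$. The players form a matching, and each matched pair divides the worth of its edge. The outcome is \emph{stable} if no two neighbors together earn less than the edge between them is worth. Bateni et al.~\cite{Bateni} extended the model by letting player $v$ make up to $c_v$ deals.

In both models, a stable outcome exists precisely when the linear program
\begin{equation}\label{eq:lp}
    \max\Big\{ w^\top x : \sum_{u:uv\in E}x_{uv}\leq c_v \ \ \forall v\in V,\ \ 0\leq x\leq 1\Big\}
\end{equation}
has an integral optimal solution~\cite{KT,Bateni}. The graph is then called \emph{stable}. For unit capacities, the same condition describes the cooperative matching games with a non-empty core~\cite{DIN}. Since even a triangle fails it, one wants to know how little a network has to be changed to become stable.

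If the change is made to the players, there are exact answers. For unit capacities, a smallest stabilizing set of vertices can be found in polynomial time~\cite{AHS,Ito,KS}. For general capacities this becomes hard, even to approximate~\cite{GSV}, but Sanit\`a and Verberk~\cite{SV} showed that a smallest stabilizing \emph{reduction} of the capacities can still be computed efficiently.

Much less is known if one forbids deals, that is, removes edges. Bir\'o et al.~\cite{BBGKP} proved that finding a smallest such \emph{edge-stabilizer} is NP-hard in weighted graphs. Bock et al.~\cite{Bock} studied unit weights. They showed that the problem is as hard to approximate as vertex cover, even in factor-critical graphs. They also gave an $O(\omega)$-approximation for $\omega$-sparse graphs, and a $2$-approximation when the graph is regular or the maximum matching to be kept is prescribed. Koh and Sanit\`a~\cite{KS} record the existence of a constant-factor approximation as an open question, rule one out for weighted graphs, and give an $O(\Delta)$-approximation, where $\Delta$ is the maximum degree.\footnote{Hardness of constant-factor approximation is also attributed in~\cite{SV} to a personal communication of Gottschalk. We have not seen that argument, and claim no priority for this weaker statement.} The ratio $O(\Delta)$ was extended to all capacities in~\cite{SV}. These general guarantees can be linear in $n$, far above the lower bounds, and this leaves the following questions.
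\begin{enumerate}[(i)]\itshape
    \item Can the dependence on the degree, or on the sparsity, be made sublinear?
    \item With unit weights, is there a ratio polynomially smaller than $n$, at least for factor-critical graphs, or when few edges have to be removed?
    \item For general instances, is any ratio $o(n)$ possible?
\end{enumerate}

\paragraph*{Our results and techniques.}
We answer all three questions in the negative, under standard complexity assumptions. All our instances have unit capacities, so the bounds apply to capacitated NBG and to cooperative matching games as well.

For (i), we show that there is a constant $\alpha>0$ such that, for every large $\Delta$, approximation within $\alpha\Delta$ is NP-hard on unit-weight graphs of maximum degree at most $\Delta$ (Theorem~\ref{thm:degree} in Section~\ref{sec:degree}). Thus the $O(\Delta)$-approximations of~\cite{KS,SV} and the $O(\omega)$-approximation of~\cite{Bock} are all optimal up to a constant factor.

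For (ii), we show that it is NP-hard to distinguish unit-weight graphs with an edge-stabilizer of size at most $n^{\varepsilon}$ from those that need at least $n^{1-\varepsilon}$ edges (Theorem~\ref{thm:critical} in Section~\ref{sec:critical}). The optimum is always less than $n$, so this gap covers essentially its whole range. The graphs are factor-critical: blocking any one player stabilizes them. The same reduction proves that the problem is W[1]-hard in the solution size, and that a running time depending arbitrarily on the optimum does not help to reach a ratio $n^{1-\varepsilon}$.

For (iii), we show that with weights in $\{1,2\}$ a ratio $o(n)$ would imply $\FPT=\Wone$ (Theorem~\ref{thm:weighted} in Section~\ref{sec:weighted}). So the best ratio for the general problem is $\Theta(n)$. Finally, the unit-weight bounds carry over to stabilization by a minimum total reduction of the edge weights (Theorem~\ref{thm:reduction}). The complexity of that problem for unit weights is Open Problem~3 in the survey~\cite{Survey}.

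A familiar route to a polynomial gap is to enforce the constraints of an NP-hard problem by gadgets that are very expensive to violate; see~\cite{ABM} for blocking pairs under ordinal preferences. With unit weights, the obvious gadget fails. If an edge is replaced by many parallel paths, the matching can be shifted so that an inner vertex of one path is exposed, and this vertex is cheap to isolate. We use odd cliques and complete bipartite graphs instead. Their edges split into many regular spanning subgraphs, and if the gadget is underpaid, then each of these subgraphs has a blocking edge (Section~\ref{sec:tools}).

The central gadget is a complete bipartite graph with sides of sizes $L$ and $L+1$, attached by one terminal on the small side and two on the large side. It is cheap to match none of the terminals to the outside, and cheap to match all three. In our construction, however, matching the first terminal without \emph{both} others costs $L$ blocking edges. In this way stability lets a matching problem encode three-dimensional matching. In a factor-critical graph, a single exposed vertex has to trigger all choices. There we build on the reduction of Gaspers et al.~\cite{Gaspers} from cliques to violators of Hall's condition. We mention that edge deletion to K\H{o}nig--Egerv\'ary graphs, a related problem, was shown to be W[1]-hard in~\cite{MNRV} by a different construction.

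\section{Preliminaries}\label{sec:prelim}

\paragraph*{Problem definition.}
Graphs are simple, and from here on all capacities are $1$. A set $F\subseteq E$ is an \emph{edge-stabilizer} if $G\setminus F=(V,E\setminus F)$ is stable. We write $\sigma(G)$ for the smallest size of such a set.

\smallskip
\noindent\textbf{Edge-stabilizer problem:} on input $G=(V,E)$ and $w\in\R^E_{\geq0}$, compute an edge-stabilizer with $\sigma(G)$ edges.

\paragraph*{Notation.}
For $y\in\R^V$ and $S\subseteq V$, let $y(S)=\sum_{v\in S}y_v$, and let $E(S)$ be the set of edges with both ends in $S$. The set of neighbors of $S$ in a bipartite graph $H$ is $N_H(S)$. A vertex not covered by a given matching is \emph{exposed}. A graph is \emph{$\omega$-sparse} if $|E(S)|\leq\omega|S|$ for all $S\subseteq V$. It is \emph{factor-critical} if the removal of any one vertex leaves a graph with a perfect matching.

\paragraph*{Duality.}
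With unit capacities the constraints $x\le1$ are redundant, and the dual of~\eqref{eq:lp} is
\begin{equation}\label{eq:dual}
    \min\{y(V): y_u+y_v\geq w_{uv}\ \ \forall uv\in E,\ \ y\geq0\}.
\end{equation}
So $G$ is stable if and only if $w(M)=y(V)$ for some matching $M$ and some feasible solution $y$ of~\eqref{eq:dual}.

\subsection{Outcomes and Blocking Edges}

\begin{definition}
An \emph{outcome} is a pair $(M,y)$ of a matching $M$ and a \emph{payoff} vector $y\in\R^V_{\geq0}$ such that $y_u+y_v=w_{uv}$ for all $uv\in M$, and $y_v=0$ for all exposed $v$. An edge $uv$ is \emph{blocking} if $y_u+y_v<w_{uv}$. An outcome of a unit-weight graph is \emph{half-integral} if $y\in\{0,\frac12,1\}^V$.
\end{definition}

The next two facts are standard consequences of LP duality and of the Gallai--Edmonds theorem; compare~\cite{BBGKP,Bock}. Their proofs are in Appendix~\ref{appx}.

\begin{proposition}\label{prop:outcome}
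The number $\sigma(G)$ is the minimum number of blocking edges of an outcome. For unit weights, a half-integral outcome attains the minimum.
\end{proposition}

\begin{proposition}\label{prop:upper}
In a unit-weight graph, an edge-stabilizer with at most $n-1$ edges can be computed in polynomial time.
\end{proposition}

\subsection{Hard Problems}\label{sec:hard}

We reduce from two problems. The first is three-dimensional matching with bounded occurrences.

\begin{theorem}[Petrank~\cite{Petrank}]\label{thm:petrank}
There are an integer $b\geq 2$ and a constant $\eta>0$ for which the following is NP-hard. Given disjoint sets $U_1,U_2,U_3$ of size $q$, and $T\subseteq U_1\times U_2\times U_3$ with every element in at most $b$ triples, distinguish the case that $T$ contains $q$ pairwise disjoint triples from the case that it contains at most $(1-\eta)q$ pairwise disjoint triples.
\end{theorem}

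The second is \textsc{Clique}: does a graph $\Gamma$ have a clique on $k$ vertices? This problem is NP-hard, and W[1]-hard with parameter $k$~\cite{DF}. The latter means in particular that an algorithm with running time $f(k)|V(\Gamma)|^{O(1)}$, for a computable $f$, implies $\FPT=\Wone$. We assume that $k\geq4$ and that $\Gamma$ has an edge. For $1\leq i<j\leq k$, define
\begin{equation}\label{eq:classes}
    P_{ij}=\{(i,u,j,v): u,v\in V(\Gamma),\ uv\in E(\Gamma)\}.
\end{equation}
Every edge occurs in both orders, so $|P_{ij}|\geq2$. We say that $(i,u,j,v)$ \emph{assigns} $u$ to $i$ and $v$ to $j$. Then $\Gamma$ has a $k$-clique if and only if one can choose one element from each $P_{ij}$ so that no index is assigned two different vertices.

\section{Key Combinatorial Tools}\label{sec:tools}

In this section $(M,y)$ is an arbitrary outcome, and $L$ is a positive integer. Both of our gadgets rest on one averaging argument.

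\begin{lemma}\label{lem:average}
Let $K$ be a subgraph of $G$ with unit-weight edges that is isomorphic to $K_{2L+1}$ or to $K_{L,L}$. If $K$ has fewer than $L$ blocking edges, then $y(V(K))\geq\frac12|V(K)|$.
\end{lemma}
\begin{proof}
The edges of $K_{L,L}$ split into $L$ perfect matchings. The edges of $K_{2L+1}$ split into $L$ spanning $2$-regular subgraphs: identify the vertices with $\Z_{2L+1}$, and put the edges $\{x,x+j\}$ in the $j$th subgraph, for $j=1,\dots,L$. In either case, one of the $L$ subgraphs has no blocking edge. Let $R$ be its edge set and $d\in\{1,2\}$ its degree. Then
\[
    d\cdot y(V(K))=\sum_{uv\in R}(y_u+y_v)\geq|R|=\tfrac d2\,|V(K)|.\qedhere
\]
\end{proof}

\begin{definition}
A vertex $g$ is a \emph{guard} if it lies in a clique $C_g$ on $2L+1$ vertices such that no other vertex of $C_g$ has a neighbor outside $C_g$, and all edges with an end in $C_g$ have weight $1$. The $2L$ vertices of $C_g\setminus\{g\}$ are \emph{private}.
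\end{definition}

In our constructions, to \emph{make $g$ a guard} means to add $2L$ new private vertices and the edges of $C_g$. Unless many edges are blocking, a guard insists on a deal outside its clique, and on at least half of that deal.

\begin{lemma}\label{lem:guard}
Let $g$ be a guard such that $E(C_g)$ contains fewer than $L$ blocking edges. Then $g$ is matched to a vertex $v\notin C_g$ with $y_v\leq\frac12$, and no vertex of $C_g$ is exposed.
\end{lemma}
\begin{proof}
Let $\mu=|M\cap E(C_g)|$, so $\mu\leq L$. By Lemma~\ref{lem:average}, $y(C_g)\geq L+\frac12$. If no edge of $M$ left $C_g$, we would have $y(C_g)=\mu\le L$. Hence $gv\in M$ for some $v\notin C_g$, and $y(C_g)=\mu+y_g$. As $y_g\leq1$, this forces $\mu=L$ and $y_g\geq\frac12$. So all of $C_g$ is covered, and $y_v=1-y_g\leq\frac12$.
\end{proof}

\section{Graphs of Bounded Degree}\label{sec:degree}

Fix an instance $(U_1,U_2,U_3,T)$ as in Theorem~\ref{thm:petrank} and an integer $L\geq1$. We build a unit-weight graph $G$ as follows.
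\begin{enumerate}
    \item Take the elements of $U_1\cup U_2\cup U_3$ as vertices, and make each of them a guard.
    \item For each $t\in T$, add a complete bipartite graph with sides $A_t$ and $B_t$, where $|A_t|=L$ and $|B_t|=L+1$. We call it the \emph{block} of $t$.
    \item For each $t=(u_1,u_2,u_3)\in T$, choose distinct \emph{terminals} $t_1,t_2\in B_t$ and $t_3\in A_t$, and add the edges $t_1u_1$, $t_2u_2$ and $t_3u_3$.
\end{enumerate}
The maximum degree of $G$ is at most $2L+b$.

\begin{lemma}\label{lem:degree-yes}
If $T$ contains $q$ pairwise disjoint triples, then $\sigma(G)<2bq$.
\end{lemma}
\begin{proof}
Let $T'$ be a set of $q$ disjoint triples. It covers each element exactly once. Match the private vertices of each guard among themselves. For $t\in T'$, match the three terminals to their elements, and take a perfect matching of the remaining $K_{L-1,L-1}$. Give payoff $\frac12$ to all vertices matched so far. For $t\notin T'$, match $A_t$ into $B_t$, and give payoff $1$ to the vertices of $A_t$ and $0$ to those of $B_t$.

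This is an outcome. Its only blocking edges are $t_1u_1$ and $t_2u_2$ for the triples $t\notin T'$. Since $|T|\leq bq$, Proposition~\ref{prop:outcome} gives $\sigma(G)\leq2(b-1)q$.
\end{proof}

\begin{lemma}\label{lem:degree-no}
If $T$ contains at most $(1-\eta)q$ pairwise disjoint triples, then $\sigma(G)\geq\eta Lq/b$.
\end{lemma}
\begin{proof}
Let $(M,y)$ be any outcome. The blocks and the cliques of the guards partition the vertex set. Call one of these parts \emph{heavy} if at least $L$ blocking edges have both ends in it, and let $h$ be the number of heavy parts. Call a triple \emph{clean} if neither its block nor any of the cliques of its three elements is heavy.

\begin{claim}\label{claim:and}
If $t=(u_1,u_2,u_3)$ is clean and $t_3u_3\in M$, then $t_1u_1\in M$ and $t_2u_2\in M$.
\end{claim}
\begin{proof}
By symmetry, suppose that $t_1u_1\notin M$, and let $B'=B_t\setminus\{t_2\}$. Each vertex of $B'$ is exposed or matched to $A_t\setminus\{t_3\}$. So at most $L-1$ edges of $M$ meet $(A_t\setminus\{t_3\})\cup B'$, and this set has total payoff at most $L-1$. Lemma~\ref{lem:guard}, applied to $u_3$, gives $y_{t_3}\leq\frac12$. Hence $y(A_t\cup B')\leq L-\frac12$. But $A_t\cup B'$ induces a $K_{L,L}$, so the block of $t$ is heavy by Lemma~\ref{lem:average}, a contradiction.
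\end{proof}

Let $U'$ consist of those $u\in U_3$ for which $C_u$ is not heavy and all triples containing $u$ are clean. A heavy block excludes one element from $U'$, and a heavy clique excludes at most $b$. Thus $|U'|\geq q-bh$.

By Lemma~\ref{lem:guard}, each $u\in U'$ is matched to the terminal $t_3$ of a triple $t$ that contains $u$. These $|U'|$ triples are distinct and clean. By Claim~\ref{claim:and}, each of them has all three of its elements matched into its own block. Since $M$ is a matching, they are pairwise disjoint. Therefore $q-bh\leq(1-\eta)q$, and the number of blocking edges is at least $Lh\geq\eta Lq/b$. Proposition~\ref{prop:outcome} completes the proof.
\end{proof}

\begin{theorem}\label{thm:degree}
There are constants $\alpha>0$ and $\Delta_0$ such that the following holds for all integers $\Delta,\omega\geq\Delta_0$. With unit weights, the edge-stabilizer problem is NP-hard to approximate
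\begin{enumerate}[(a)]
    \item within a factor $\alpha\Delta$ on graphs of maximum degree at most $\Delta$;
    \item within a factor $2\alpha\omega$ on $\omega$-sparse graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha=\eta/(8b^2)$ and $\Delta_0=\max\{2b+2,\lceil1/\alpha\rceil\}$. Build $G$ with $L=\lfloor(\Delta-b)/2\rfloor$. Then $G$ has maximum degree at most $\Delta$, and $L\geq\Delta/4$. In the case of Lemma~\ref{lem:degree-yes}, an $\alpha\Delta$-approximation returns fewer than
\[
    \alpha\Delta\cdot2bq=\frac{\eta\Delta q}{4b}\leq\frac{\eta Lq}{b}
\]
edges. In the case of Lemma~\ref{lem:degree-no}, no edge-stabilizer is that small. So (a) follows from Theorem~\ref{thm:petrank}. Graphs of maximum degree at most $2\omega$ are $\omega$-sparse, which gives (b).
\end{proof}

\section{Factor-Critical Graphs}\label{sec:critical}

The previous construction spends one exposed vertex on every unused triple. A maximum matching of a factor-critical graph exposes only one vertex, so we now need the choices to be linked to each other. Hall's condition provides the link.

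\begin{definition}
Let $H$ be a bipartite graph with sides $P$ and $Q$, where $P$ is partitioned into \emph{classes} $P_1,\dots,P_m$. A \emph{colorful Hall set} is a set $X\subseteq P$ that has at most one vertex in each class and satisfies $|N_H(X)|<|X|$.
\end{definition}

The next lemma is a colored version of~\cite[Lemma~2]{Gaspers}, with the same counting argument.

\begin{lemma}\label{lem:hall}
From an instance $(\Gamma,k)$ of \textsc{Clique}, one can compute in polynomial time a graph $H$ with $m=\binom k2$ classes, each of size at least two, that has a colorful Hall set if and only if $\Gamma$ has a $k$-clique.
\end{lemma}
\begin{proof}
The classes are the sets $P_{ij}$ from~\eqref{eq:classes}. Let $Q=(\{1,\dots,k\}\times V(\Gamma))\cup Z$, where $Z$ consists of $m-k-1\geq1$ further vertices. Join $(i,u,j,v)$ to $(i,u)$, to $(j,v)$, and to all of $Z$. A $k$-clique gives a set $X$ with one vertex in each class and $|N_H(X)|=k+|Z|=m-1$.

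Conversely, let $X$ be a colorful Hall set. It is non-empty, so it is adjacent to all of $Z$ and to some number $\ell\geq2$ of other vertices. Distinct members of $X$ have distinct pairs of neighbors outside $Z$. Hence
\[
    \ell+m-k=|N_H(X)|+1\leq|X|\leq\min\Big\{m,\binom \ell2\Big\}.
\]
This gives $\ell\leq k$ and $\binom \ell2-\ell\geq\binom k2-k$. The function $\binom \ell2-\ell$ is strictly increasing for $\ell\geq2$, so $\ell=k$ and $|X|=m$. Thus $X$ meets every class and assigns exactly one vertex to each index, and $\Gamma$ has a $k$-clique.
\end{proof}

Given such a graph $H$ and an integer $L\geq1$, we build a unit-weight graph $G$ as follows; see Figure~\ref{fig:critical}.
\begin{enumerate}
    \item For each class $P_i=\{p_{i,1},\dots,p_{i,s_i}\}$, take the path
    \[
        p_{i,1},\ g_{i,1},\ p_{i,2},\ g_{i,2},\ \dots,\ g_{i,s_i-1},\ p_{i,s_i},
    \]
    and make each new vertex $g_{i,j}$ a guard.
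    \item For each $q\in Q$, add a complete bipartite graph, the \emph{block} of $q$, with sides $A_q$ and $B_q$, where this time $|A_q|=L+1$ and $|B_q|=L$. For each edge $pq$ of $H$, join $p$ to all of $A_q$. Let $A=\bigcup_qA_q$ and $B=\bigcup_qB_q$.
    \item Let $n'$ be the number of vertices so far. Add a clique $W$ on $n'+2L+1$ new vertices, and join all of $W$ to all of $A$.
    \item Choose distinct vertices $u_1,u_1',\dots,u_m,u'_m\in W$, and add the edges $u_ip_{i,1}$ and $u_i'p_{i,s_i}$.
\end{enumerate}
The number of vertices $n=2n'+2L+1$ is odd, and $|W|>n'\geq2m+2|Q|$. Every vertex of $P$ has exactly two neighbors outside $A$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
    circ/.style={circle,draw,fill=white,inner sep=2pt},
    guard/.style={circle,draw,fill=black,inner sep=2pt},
    box/.style={draw,rounded corners,minimum width=8mm,minimum height=6mm},
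    full/.style={line width=3pt,gray!60}]
    \node[box,minimum width=72mm,minimum height=8mm] (W) at (2.4,2.5) {$W$};
    \node[circ,label=right:{$u_i$}] (u) at (0,2.5) {};
    \node[circ,label=left:{$u_i'$}] (uu) at (4.8,2.5) {};
    \node[box] (A) at (2.4,1.2) {$A_q$};
    \node[box] (B) at (3.8,1.2) {$B_q$};
    \draw[dashed] (1.2,-.5) circle (.5);
    \draw[dashed] (3.6,-.5) circle (.5);
    \node at (1.2,-.55) {\scriptsize $K_{2L+1}$};
    \node at (3.6,-.55) {\scriptsize $K_{2L+1}$};
    \node[circ,label=below:{$p_{i,1}$}] (p1) at (0,0) {};
    \node[guard,label=above:{$g_{i,1}$}] (g1) at (1.2,0) {};
    \node[circ,label=below:{$p_{i,2}$}] (p2) at (2.4,0) {};
    \node[guard,label=above:{$g_{i,2}$}] (g2) at (3.6,0) {};
    \node[circ,label=below:{$p_{i,3}$}] (p3) at (4.8,0) {};
    \draw (u)--(p1)--(g1)--(p2)--(g2)--(p3)--(uu);
    \draw[full] (p2)--(A);
    \draw[full] (A)--(B);
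    \draw[full] (A)--(W);
\end{tikzpicture}
\caption{One class of size three, and the block of a vertex $q$ that is adjacent to $p_{i,2}$ in $H$. Black vertices are guards. A thick gray line stands for all edges between its two ends.}
\label{fig:critical}
\end{figure}

\begin{lemma}\label{lem:critical}
The graph $G$ is factor-critical.
\end{lemma}
\begin{proof}
Let $G^\circ$ be $G$ without the private vertices. It has an odd number of vertices. Extend the path of class $i$ by $u_i$ and $u_i'$. Each block has a spanning path with both ends in $A_q$; extend it by two vertices of $W$ not used before. We obtain disjoint paths that cover $V(G^\circ)\setminus W$ and have all their ends in the clique $W$. They can be completed to a Hamiltonian cycle of $G^\circ$. This cycle is odd, so $G^\circ$ is factor-critical.

If $v\in V(G^\circ)$, take a perfect matching of $G^\circ-v$, and match the private vertices of each guard among themselves. If $v$ is a private vertex of $g$, take perfect matchings of $G^\circ-g$ and of $C_g\setminus\{v\}$, and treat the other guards as before. Either way we get a perfect matching of $G-v$.
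\end{proof}

\begin{lemma}\label{lem:critical-yes}
If $H$ has a colorful Hall set, then $\sigma(G)\leq2m$.
\end{lemma}
\begin{proof}
Let $X$ be an inclusion-wise minimal colorful Hall set, and let $x\in X$. By minimality and Hall's theorem, $H$ has a matching that covers $X\setminus\{x\}$ and no other vertex of $P$. As $|N_H(X)|\leq|X|-1$, its ends in $Q$ are exactly $N_H(X)$. We build a matching $M$ of $G$.
\begin{itemize}
    \item For $q\in N_H(X)$, match one vertex of $A_q$ to the partner of $q$ in $X\setminus\{x\}$. For $q\notin N_H(X)$, match one vertex of $A_q$ to an unused vertex of $W\setminus\{u_1,\dots,u_m\}$. In both cases, match the other $L$ vertices of $A_q$ to $B_q$.
    \item If $X$ meets $P_i$, let $p_i^*$ be the common vertex. Otherwise let $p_i^*=p_{i,1}$, and match it to $u_i$. Removing $p_i^*$ from the path of class $i$ leaves paths with an even number of vertices. Match these perfectly.
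    \item Match the private vertices of each guard among themselves.
\end{itemize}
What remains is $x$ and a subset of $W$. Since $n$ is odd, this subset has even size, and we match it perfectly.

Give payoff $0$ to the vertices of $X$. For $q\in N_H(X)$, give payoff $1$ to the vertices of $A_q$ and $0$ to those of $B_q$. Give $\frac12$ to all other vertices. This defines an outcome, and every blocking edge has an end with payoff $0$. The vertices of $B$ with payoff $0$ have only neighbors with payoff $1$. For $p\in X$, all neighbors in $A$ have payoff $1$, and there are just two other neighbors. So at most $2|X|\leq2m$ edges are blocking.
\end{proof}

\begin{lemma}\label{lem:critical-no}
If $\sigma(G)<L$, then $H$ has a colorful Hall set.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:outcome}, there is a half-integral outcome $(M,y)$ with fewer than $L$ blocking edges. Let $V_0$ and $V_1$ be the sets of vertices with payoff $0$ and $1$. Every vertex of $V_1$ is matched to a vertex of $V_0$.

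By Lemma~\ref{lem:guard}, the $s_i-1$ guards of class $i$ are all matched into $P_i$. So exactly one vertex of each class is not matched to a guard. Let $X$ consist of those among these $m$ vertices that lie in $V_0$. It remains to show that $|N_H(X)|<|X|$.

\begin{claim}\label{claim:signs}
$(W\cup A)\cap V_0=\emptyset$ and $B\cap V_1=\emptyset$.
\end{claim}
\begin{proof}
We have $|V_1|\leq|M|\leq n'+L$, and so $|W\setminus V_1|\geq L+1$. A vertex of $W\cup A$ is adjacent to all other vertices of $W$. If it had payoff $0$, it would lie on at least $L$ blocking edges. This proves the first statement. The second follows, because all neighbors of $B$ are in $A$.
\end{proof}

For $q\in Q$, define $d_q=|A_q\cap V_1|-|B_q\cap V_0|$.

\begin{claim}\label{claim:demand}
$d_q\geq0$ for all $q\in Q$, and $d_q\geq1$ for all $q\in N_H(X)$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:signs}, payoffs are $\frac12$ or $1$ on $A_q$, and $0$ or $\frac12$ on $B_q$. Hence
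\begin{equation}\label{eq:block}
    y(A_q\cup B_q)=L+\tfrac12+\tfrac12d_q.
\end{equation}
Take any $a\in A_q$. Lemma~\ref{lem:average}, applied to the $K_{L,L}$ with sides $A_q\setminus\{a\}$ and $B_q$, gives $y(A_q\cup B_q)\geq L+y_a\geq L+\frac12$. So $d_q\geq0$.

Now let $q$ be adjacent in $H$ to some $p\in X$. Then $A_q$ and $B_q\cup\{p\}$ are the sides of a $K_{L+1,L+1}$. Since $y_p=0$, Lemma~\ref{lem:average} with $L+1$ in place of $L$ gives $y(A_q\cup B_q)\geq L+1$. By~\eqref{eq:block}, $d_q\geq1$.
\end{proof}

Let $S=(B\cap V_0)\cup X$, and consider the partner of a vertex of $A\cap V_1$. It belongs to $V_0$ and to $B\cup P\cup W$. It is not in $W$, by Claim~\ref{claim:signs}. If it is in $P$, then it is not matched to a guard, so it is in $X$. Thus $M$ matches $A\cap V_1$ into $S$.

Since $n$ is odd, some vertex is exposed. This vertex is in $V_0$. It is not in $W\cup A$, by Claim~\ref{claim:signs}, and not in the clique of a guard, by Lemma~\ref{lem:guard}. So it belongs to $S$ too, and $|A\cap V_1|\leq|S|-1$. With Claim~\ref{claim:demand} we conclude that
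\[
    |N_H(X)|\leq\sum_{q\in Q}d_q=|A\cap V_1|-|B\cap V_0|\leq|X|-1.\qedhere
\]
\end{proof}

The bound in Lemma~\ref{lem:critical-yes} does not depend on $L$, and the number of vertices is only linear in $L$. This gives a gap that, by Proposition~\ref{prop:upper}, has the best possible exponents.

\begin{theorem}\label{thm:critical}
Fix $0<\varepsilon<\frac12$. The following holds for unit-weight factor-critical graphs $G$ on $n$ vertices.
\begin{enumerate}[(a)]
    \item It is NP-hard to distinguish $\sigma(G)\leq n^\varepsilon$ from $\sigma(G)\geq n^{1-\varepsilon}$.
    \item Given also an integer $\kappa\leq n^{\varepsilon}$, it is W[1]-hard with parameter $\kappa$ to distinguish $\sigma(G)\leq\kappa$ from $\sigma(G)\geq n^{1-\varepsilon}$.
    \item The edge-stabilizer problem has no $n^{1-\varepsilon}$-approximation in polynomial time, unless $\Po=\NP$. It has none in time $f(\sigma(G))\,n^{O(1)}$ for a computable $f$, unless $\FPT=\Wone$.
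\end{enumerate}
\end{theorem}
\begin{proof}
Given $(\Gamma,k)$, take $H$ from Lemma~\ref{lem:hall}. Let $h=|P|+|Q|$ and $\kappa=2m=k(k-1)$, so that $12\leq\kappa\leq h$. Build $G$ with $L=(9h)^{\lceil1/\varepsilon\rceil}$. This takes polynomial time, and $G$ is factor-critical by Lemma~\ref{lem:critical}. We have $n'\leq(2L+2)h\leq4Lh$, and hence $L\leq n\leq9Lh$. Therefore
\[
    \kappa\leq9h\leq L^{\varepsilon}\leq n^\varepsilon
    \qquad\text{and}\qquad
    L\geq\frac n{9h}\geq n^{1-\varepsilon}.
\]
If $\Gamma$ has a $k$-clique, then $\sigma(G)\leq\kappa$ by Lemma~\ref{lem:critical-yes}. If not, then $\sigma(G)\geq L$ by Lemma~\ref{lem:critical-no}. This proves (a) and (b).

For (c), use the construction with $\varepsilon/3$ in place of $\varepsilon$. If $\Gamma$ has a $k$-clique, an $n^{1-\varepsilon}$-approximation returns at most $n^{1-2\varepsilon/3}$ edges. Otherwise every edge-stabilizer has at least $n^{1-\varepsilon/3}$ edges. For the second statement, we may assume that $f$ is non-decreasing. We stop the algorithm after $f(\kappa)n^{O(1)}$ steps, and answer that there is no clique if it has not finished.
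\end{proof}

\section{Weighted Graphs}\label{sec:weighted}

The loss of $n^\varepsilon$ in Theorem~\ref{thm:critical} arises because each possible choice has large gadgets of its own. With a second weight, the choices can share them, and the gap becomes linear.

\begin{theorem}\label{thm:weighted}
Let $\varphi:\Z_{>0}\to\Z_{>0}$ be computable, non-decreasing and unbounded. Unless $\FPT=\Wone$, the edge-stabilizer problem has no polynomial-time $n/\varphi(n)$-approximation, even if all weights are in $\{1,2\}$.
\end{theorem}
\begin{proof}
Let $(\Gamma,k)$ be an instance of \textsc{Clique}, let $m=\binom k2$, and let $P$ be the union of the sets $P_{ij}$ from~\eqref{eq:classes}. Let $L$ be the least power of two with $L\geq\max\{|V(\Gamma)|,|P|\}$ and $\varphi(L)\geq2k^4$. Write $4L=2^d$, and identify the vertices of $\Gamma$ with distinct vectors in $\mathbb{F}_2^d$. We use the Hadamard code: if $u\neq v$, then $\langle u,r\rangle\neq\langle v,r\rangle$ for exactly $2L$ vectors $r\in\mathbb{F}_2^d$. Build $G$ as follows.
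\begin{enumerate}
    \item For $1\le i\le k$ and $r\in\mathbb{F}_2^d$, take two vertices $a^0_{i,r}$ and $a^1_{i,r}$, joined by a \emph{code edge} of weight $2$.
    \item Add each $p=(i,u,j,v)\in P$ as a vertex. Join it by edges of weight $2$ to a new pendant vertex $p'$, and to $a_{i,r}^{\langle u,r\rangle}$ and $a_{j,r}^{\langle v,r\rangle}$ for all $r$.
    \item For $1\leq i<j\leq k$, add a vertex $g_{ij}$, join it to all of $P_{ij}$ by edges of weight $1$, and make it a guard.
\end{enumerate}
Then $n=8kL+2|P|+m(2L+1)$. As $k\geq4$, we get $L\leq n\leq4k^2L$.

\begin{claim}\label{claim:weighted-yes}
If $\Gamma$ has a $k$-clique, then $\sigma(G)\leq m$.
\end{claim}
\begin{proof}
Let $v_1,\dots,v_k$ be a clique. Put all code edges in the matching, giving payoff $2$ to $a_{i,r}^{\langle v_i,r\rangle}$ and $0$ to its partner. Match $g_{ij}$ to $p_{ij}=(i,v_i,j,v_j)$, match the private vertices of each guard among themselves, and split these edges equally. Match every other $p\in P$ to $p'$, with $y_p=2$ and $y_{p'}=0$. The vertices $p'_{ij}$ are exposed. Every edge of weight $1$ has two ends with payoff at least $\frac12$. Every edge of weight $2$ has an end with payoff $2$, except for the $m$ edges $p_{ij}p'_{ij}$. So only these are blocking.
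\end{proof}

\begin{claim}\label{claim:weighted-no}
If $\Gamma$ has no $k$-clique, then $\sigma(G)\geq L$.
\end{claim}
\begin{proof}
Suppose that an outcome has fewer than $L$ blocking edges. By Lemma~\ref{lem:guard}, each $g_{ij}$ is matched to an element of $P_{ij}$ with payoff at most $\frac12$. Since there is no clique, two of these elements, say $p$ and $\bar p$, assign different vertices to some index $i$. So for $2L$ values of $r$, they are adjacent to opposite ends of the code edge $a^0_{i,r}a^1_{i,r}$.

At most $|P|\leq L$ of these code edges have an end that is matched to $P$. In each of the others, the two ends are matched together or both exposed, so their payoffs sum to at most $2$. One of the two ends then has payoff at most $1$, and its edge to $p$ or $\bar p$ is blocking. This gives $L$ distinct blocking edges, a contradiction.
\end{proof}

In the case of Claim~\ref{claim:weighted-yes}, an $n/\varphi(n)$-approximation returns at most $mn/(2k^4)<n/(4k^2)\leq L$ edges. By Claim~\ref{claim:weighted-no}, it therefore decides whether $\Gamma$ has a $k$-clique. Finally, $L$ is at most $2\max\{|V(\Gamma)|,|P|\}$ plus a computable function of $k$, so the whole procedure runs in time $f(k)|V(\Gamma)|^{O(1)}$ for a computable $f$.
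\end{proof}

We close with a remark on a continuous version of the problem, discussed at the end of~\cite{SV}, in which weights are lowered and no edge is removed. For a unit-weight graph $G$, let $\rho(G)$ be the minimum of $\sum_e\widetilde w_e$ over all $\widetilde w\in[0,1]^E$ such that $G$ is stable under the weights $1-\widetilde w$. Let $\beta(G)$ be the minimum, over all outcomes, of the \emph{blocking value} $\sum_{uv\in E}\max\{0,1-y_u-y_v\}$. For general weights, minimizing the blocking value is NP-hard~\cite{BBGKP}. Our results settle the unit-weight case.

\begin{theorem}\label{thm:reduction}
Every unit-weight graph satisfies $\frac12\sigma(G)\leq\beta(G)=\rho(G)\leq\sigma(G)$. Consequently, $\beta$ and $\rho$ are NP-hard to approximate within $n^{1-\varepsilon}$ on factor-critical graphs, for every fixed $0<\varepsilon<1$, and within $\alpha\Delta/2$ on graphs of maximum degree at most $\Delta$, for every $\Delta\geq2\Delta_0$.
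\end{theorem}
\begin{proof}
Given an outcome, lower each edge $uv$ by $\max\{0,1-y_u-y_v\}$. The matching edges keep their weight, and no edge is blocking afterwards. So $\rho\leq\beta$. Conversely, take an outcome $(M,y)$ without blocking edges for weights $1-\widetilde w$, and add $\widetilde w_e$ to the payoff of one end of each $e\in M$. This is an outcome for unit weights, and each edge $e$ contributes at most $\widetilde w_e$ to its blocking value. So $\beta\leq\rho$. Each blocking edge contributes at most $1$, so $\beta\leq\sigma$ by Proposition~\ref{prop:outcome}.

For the remaining inequality we use threshold rounding. Given an outcome $(M,y)$, draw $\theta$ uniformly from $(0,\frac12)$. Round $y_v$ to $0$ if $y_v<\theta$, to $1$ if $y_v>1-\theta$, and to $\frac12$ otherwise. Together with $M$, this is again an outcome. An edge $uv$ with $y_u\leq y_v$ blocks it only if $y_u<\theta\leq1-y_v$, which has probability at most $2\max\{0,1-y_u-y_v\}$. Taking expectations gives $\sigma\leq2\beta$.

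Hence the gaps in the proofs of Theorems~\ref{thm:degree} and~\ref{thm:critical} shrink by a factor of at most $2$ when $\sigma$ is replaced by $\beta$ or $\rho$. In the second case, this factor is absorbed by starting from a smaller $\varepsilon$.
\end{proof}

All our reductions use that a matched pair divides exactly the worth of its own edge. They do not apply to the blocking set problem of~\cite{BKP,KLS}, where the value of a maximum matching may be distributed freely among the players. Nor do they apply to stabilization by raising weights~\cite{Additive}.

\appendix
\section{Outcomes and Blocking Edges}\label{appx}

\begin{proof}[Proof of Proposition~\ref{prop:outcome}]
Let $F$ be an edge-stabilizer. In $G\setminus F$, take a maximum-weight matching $M$ and an optimal solution $y$ of~\eqref{eq:dual}. By stability and complementary slackness, $(M,y)$ is an outcome, and all its blocking edges in $G$ lie in $F$. Conversely, let $F$ be the set of blocking edges of an outcome $(M,y)$. Then $M$ avoids $F$, the vector $y$ is feasible for~\eqref{eq:dual} in $G\setminus F$, and $y(V)=w(M)$. So $G\setminus F$ is stable.

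With unit weights, replace each payoff below $\frac12$ by $0$, and each payoff above $\frac12$ by $1$. Two payoffs with sum $1$ keep this sum, so the result is an outcome. If $y_u+y_v\geq1$, then both payoffs equal $\frac12$ or one of them exceeds $\frac12$. Hence no new blocking edge appears.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $D$ be the set of vertices exposed by some maximum matching, and let $A$ be the set of their neighbors outside $D$. Let $M$ be a maximum matching. All three can be computed in polynomial time. By the Gallai--Edmonds theorem~\cite{LP}, $M$ matches $A$ into $D$, it matches $V\setminus(A\cup D)$ within itself, and each component $K$ of $G[D]$ has exactly one vertex $r_K$ that is not matched inside $K$.

Give payoff $1$ to the vertices of $A$, payoff $0$ to the vertices $r_K$, and $\frac12$ to all others. This is an outcome, and each blocking edge joins some $r_K$ to another vertex of $K$. The blocking edges thus form an edge-stabilizer of size at most $\sum_K(|V(K)|-1)\leq n-1$.
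\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} D.~J. Abraham, P.~Bir\'o, and D.~F. Manlove. ``Almost stable'' matchings in the roommates problem. In \emph{Proceedings of WAOA 2005}, pages 1--14, 2006.

\bibitem{AHS} S.~Ahmadian, H.~Hosseinzadeh, and L.~Sanit\`a. Stabilizing network bargaining games by blocking players. \emph{Mathematical Programming}, 172:249--275, 2018.

\bibitem{Bateni} M.~Bateni, M.~Hajiaghayi, N.~Immorlica, and H.~Mahini. The cooperative game theory foundations of network bargaining games. In \emph{Proceedings of ICALP}, pages 67--78, 2010.

\bibitem{Survey} M.~Benedek, P.~Bir\'o, M.~Johnson, D.~Paulusma, and X.~Ye. The complexity of matching games: A survey. \emph{Journal of Artificial Intelligence Research}, 77:459--485, 2023.

\bibitem{BBGKP} P.~Bir\'o, M.~Bomhoff, P.~A. Golovach, W.~Kern, and D.~Paulusma. Solutions for the stable roommates problem with payments. \emph{Theoretical Computer Science}, 540--541:53--61, 2014.

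\bibitem{BKP} P.~Bir\'o, W.~Kern, and D.~Paulusma. Computing solutions for matching games. \emph{International Journal of Game Theory}, 41:75--90, 2012.

\bibitem{Bock} A.~Bock, K.~Chandrasekaran, J.~K\"onemann, B.~Peis, and L.~Sanit\`a. Finding small stabilizers for unstable graphs. \emph{Mathematical Programming}, 154:173--196, 2015. Preliminary version in IPCO 2014.

\bibitem{Additive} K.~Chandrasekaran, C.~Gottschalk, J.~K\"onemann, B.~Peis, D.~Schmand, and A.~Wierz. Additive stabilizers for unstable graphs. \emph{Discrete Optimization}, 31:56--78, 2019.

\bibitem{DIN} X.~Deng, T.~Ibaraki, and H.~Nagamochi. Algorithmic aspects of the core of combinatorial optimization games. \emph{Mathematics of Operations Research}, 24:751--766, 1999.

\bibitem{DF} R.~G. Downey and M.~R. Fellows. \emph{Parameterized Complexity}. Springer, 1999.

\bibitem{Gaspers} S.~Gaspers, E.~J. Kim, S.~Ordyniak, S.~Saurabh, and S.~Szeider. Don't be strict in local search! In \emph{Proceedings of AAAI}, 2012. arXiv:1208.1688.

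\bibitem{GSV} M.~Gerstbrein, L.~Sanit\`a, and L.~Verberk. Stabilization of capacitated matching games. arXiv:2211.12179, 2022.

\bibitem{Ito} T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, and Y.~Okamoto. Efficient stabilization of cooperative matching games. \emph{Theoretical Computer Science}, 677:69--82, 2017.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Balanced outcomes in social exchange networks. In \emph{Proceedings of STOC}, pages 295--304, 2008.

\bibitem{KS} Z.~K. Koh and L.~Sanit\`a. Stabilizing weighted graphs. \emph{Mathematics of Operations Research}, 45:1318--1341, 2020.

\bibitem{KLS} J.~K\"onemann, K.~Larson, and D.~Steiner. Network bargaining: Using approximate blocking sets to stabilize unstable instances. \emph{Theory of Computing Systems}, 57:655--672, 2015.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{MNRV} D.~Majumdar, R.~Neogi, V.~Raman, and S.~Vaishali. Tractability of K\"onig edge deletion problems. arXiv:1811.04560, 2018.

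\bibitem{Petrank} E.~Petrank. The hardness of approximation: Gap location. \emph{Computational Complexity}, 4:133--157, 1994.

\bibitem{SV} L.~Sanit\`a and L.~Verberk. Capacitated network bargaining games: Stability and structure. arXiv:2311.09904, 2023.

\end{thebibliography}

\end{document}
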